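\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathsf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\sV}{\mathscr V}
\newcommand{\m}{\mathfrak m}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

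\begin{document}

\title[Hecke eigensystems (mod $p$) and a basic point]{Hecke eigensystems (mod $p$) of Hodge type and the stabilizer of a basic point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura varieties, automorphic forms (mod $p$), Hecke eigensystems, algebraic modular forms}

\begin{abstract}
We give a short proof of the theorem of Terakado and Yu that automorphic forms (mod $p$) on a Shimura variety of Hodge type and algebraic modular forms (mod $p$) on the inner form attached to a basic point have the same prime-to-$p$ Hecke eigensystems. The proof works with the stabilizer of a single point, and it needs no hypothesis on the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A theorem of Serre \cite{Serre}, explained in a letter to Tate, describes the prime-to-$p$ Hecke eigensystems of modular forms (mod $p$) of all weights. They are the eigensystems of locally constant $\overline{\F}_p$-valued functions on
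\[ D^\times\backslash (D\otimes\A_f)^\times, \]
for the definite quaternion $\Q$-algebra $D$ of discriminant $p$. The proof restricts forms to the supersingular points, and lifts them back by using the ampleness of the Hodge bundle.

In the language of Gross's algebraic modular forms \cite{Gross}, the theorem was extended to Siegel modular varieties by Ghitza \cite{Ghitza}, and to certain Shimura varieties of PEL type by Reduzzi \cite{Reduzzi}. For Hodge type, Goldring and Koskivirta \cite[\S 11]{GK} compared forms on the whole variety with forms on the smallest Ekedahl--Oort stratum. Building on their work, Terakado and Yu \cite{TY} obtained the full correspondence for every point of the basic Newton stratum. More recently Fam and Ghitza \cite{FG} gave an explicit treatment of Shimura curves over $\Q$. We know of no proof of the general case other than the one formed by \cite{TY} and \cite[\S 11]{GK} together.

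The purpose of this paper is to give a simpler one. The notation is as follows. Let $p>2$ and $k=\overline{\F}_p$. Let $(G,X)$ be of Hodge type, and let $\K=\K_p\K^p$ be a level with $\K_p$ hyperspecial and $\K^p$ sufficiently small. We denote by $S_\K$ the fiber over $k$ of Kisin's integral model, and by $S_\K^\Sigma$ that of a smooth toroidal compactification. Let $L\subset G_k$ be the centralizer of the Hodge cocharacter. Its irreducible representations $V_\xi$ are indexed by the set $X_+^*$ of dominant weights. Each one gives a vector bundle $\sV(\xi)$ on $S_\K$, with canonical and subcanonical extensions $\sV^\can(\xi)$ and $\sV^\sub(\xi)$ to $S_\K^\Sigma$ (\S\ref{bundles}).

A point $x\in S_\K(k)$ gives an abelian variety $\cA_x$ with tensors, and the $\Q$-group $I$ of its tensor-preserving self-quasi-isogenies. Let $I(\Z_p)\subset I(\Q_p)$ be the stabilizer of the Dieudonn\'e module, and let $U_p\subset I(\Z_p)$ be the kernel of the action on the graded space of the Hodge filtration (\S\ref{groupI}). Put $I(p)=I(\Z_p)/U_p$. When $x$ is basic one has $I(\A_f^p)=G(\A_f^p)$, and we put $U=U_p\K^p$. For $V_\tau$ in the set $\Irr(I(p))$ of simple $k[I(p)]$-modules, the space $M^\alg(I,V_\tau,U)$ of \emph{algebraic modular forms} consists of the functions
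\[ f:I(\Q)\backslash I(\A_f)/U\to V_\tau \quad\text{with}\quad f(yu)=u^{-1}f(y)\quad (u\in I(p)). \]

\begin{thm}\label{main}
Let $x$ be any point of the basic Newton stratum of $S_\K$. Then the same systems of prime-to-$p$ Hecke eigenvalues appear in each of the three spaces
\begin{equation}\label{mf}
\bigoplus_{\xi\in X_+^*}H^0(S_\K,\sV(\xi)),\qquad
\bigoplus_{\xi\in X_+^*}H^0(S_\K^\Sigma,\sV^\bullet(\xi))\quad(\bullet\in\{\can,\sub\})
\end{equation}
and in the space
\begin{equation}\label{amf}
\bigoplus_{V_\tau\in\Irr(I(p))}M^\alg(I,V_\tau,U).
\end{equation}
In particular, the set of systems appearing in \eqref{amf} does not depend on $x$.
\end{thm}

This is \cite[Thm.~0.1]{TY} with one hypothesis fewer. Outside the compact and PEL cases, that theorem assumes a condition $(\star)$: high powers of the Hodge line bundle become ample on the toroidal compactification after subtracting a suitable equivariant boundary divisor. We make no such assumption.

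The earlier proof uses the Rapoport--Zink uniformization to identify the central leaf through $x$ with a double coset space of $I$, and then embeds a finer double coset space in an $L$-torsor over the leaf. It matches weights by lifting representations of $\GL_n(\F_q)$ to the algebraic group. Finally it adapts \cite[\S 11]{GK} to pass between the leaf and $S_\K$. We use none of these constructions. The reason they can be avoided is that one Hecke orbit already carries all the eigensystems. On one orbit, an equivariant bundle is nothing more than a representation of the stabilizer.

Our proof has three parts. Each is a comparison with the space of scalar functions
\[ M=\Map(\Delta_1\backslash G(\A_f^p)/\K^p,\,k),\qquad \Delta_1=I(\Q)\cap U_p. \]
First, $M$ has the same eigensystems as \eqref{amf}, because $U_p$ is a pro-$p$ group (Proposition \ref{algebraic}). Next, the leading Taylor coefficients at $x$ of the translates of an eigenform give an eigenvector in $M$ (Proposition \ref{leading}). Finally, every eigensystem of $M$ comes from a cusp form, by interpolation at finitely many points of $L$ and of the minimal compactification (Proposition \ref{lifting}). Apart from the constructions of the objects in the theorem, we quote five general facts about Shimura varieties. They are stated below as (F1)--(F5), and none of them concerns Hecke eigenvalues.

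Several ideas are borrowed. The plan of restricting to a finite set and lifting by ampleness is Serre's, and the use of fixed vectors of pro-$p$ groups in this context also goes back to his letter. Orders of vanishing along a finite set are combined with the Kodaira--Spencer map in \cite{Ghitza,GK}. In the Siegel case, Ghitza \cite{Cusp} produced cusp forms by applying Serre vanishing to a coherent sheaf on the minimal compactification, and we follow him in this. The action of the stabilizer on the local ring is the one in the local stabilizer principle of Chai and Oort \cite[Thm.~9.5]{CO}; see \cite[Prop.~7.2.1]{DvH} for Hodge type. Our contribution is the reduction to the single module $M$, and the short argument which results from it.

\section{Shimura varieties and automorphic forms (mod $p$)}

This section contains only definitions and quoted results. Throughout, we put $\Gamma=G(\A_f^p)$.

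\subsection{Integral models}\label{models}
We follow \cite{Kisin1} and \cite[\S 1.3]{Kisin2}. Choose a Hodge embedding $G\hookrightarrow\GSp(\Lambda)$ over $\Z_{(p)}$, with $\Lambda$ self-dual, and tensors $(s_\alpha)$ whose stabilizer in $\GL(\Lambda)$ is $G$. The integral model is the normalization of the closure of the Shimura variety in a Siegel moduli scheme, from which it inherits an abelian scheme $\cA$.

The limit $S=\varprojlim_{\K^p}S_\K$ has a right action of $\Gamma$, and $S\to S_\K$ is a pro-\'etale $\K^p$-torsor. A point $y\in S(k)$ gives an abelian variety $\cA_y$ up to prime-to-$p$ isogeny, a polarization $\lambda_y$ up to $\Z_{(p)}^\times$, and a level structure
\[ \eta_y:\Lambda\otimes\A_f^p\xrightarrow{\sim}\widehat V^p(\cA_y), \]
which sends the $s_\alpha$ to the \'etale tensors. There are also crystalline tensors on the contravariant Dieudonn\'e module $\D(\cA_y)$, and de Rham tensors on $H^1_\dR=H^1_\dR(\cA/S)$. The action of $\Gamma$ lifts to $\cA$ through prime-to-$p$ quasi-isogenies $c_g:\cA\to g^*\cA$. These respect the polarization and all the tensors, and
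\begin{equation}\label{level}
\eta_{yg}=c_g\circ\eta_y\circ g.
\end{equation}

We use the following facts.
\begin{itemize}
\item[(F1)] \emph{The scheme $S_\K$ is smooth, and its map to the Siegel moduli scheme is injective on tangent spaces.} Indeed, the irreducible components of the completions of the closure are formally smooth \cite[Prop.~2.3.5]{Kisin1}, so they are the completions of the normalization.
\item[(F2)] \emph{Two points of $S_\K(k)$ with the same image in the Siegel moduli scheme are equal if their crystalline tensors agree} \cite[Cor.~1.3.11]{Kisin2}.
\item[(F3)] \emph{The image in $S_\K$ of a $\Gamma$-orbit in $S(k)$ meets every connected component.} This is \cite[Lem.~2.2.5]{Kisin1} in characteristic zero, and the geometric generic and special fibers have the same connected components by \cite[Cor.~4.1.11]{MP}.
\end{itemize}

\subsection{Automorphic bundles and compactifications}\label{bundles}
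The Hodge cocharacter splits $\Lambda_k^*$ into two weight spaces $\Lambda^1\oplus\Lambda^0$, where $\Lambda^1$ corresponds to the Hodge filtration $\Fil^1\subset H^1_\dR$. Let $P\subset G_k$ be the stabilizer of $\Lambda^1$. The projection $P\to L$ is given by the action on $\Lambda^1\oplus(\Lambda_k^*/\Lambda^1)$. The isomorphisms $\Lambda_k^*\otimes\mathcal O\to H^1_\dR$ which respect filtrations and tensors form a $\Gamma$-equivariant $P$-torsor $\mathcal P$. A finite dimensional rational representation $V$ of $L$ thus defines a $\Gamma$-equivariant vector bundle
\[ \sV(V)=\mathcal P\times^PV \]
on the tower, and $\sV(\xi)$ means $\sV(V_\xi)$.

The torsor $\mathcal P$ extends canonically to the proper space $S_\K^\Sigma$, in which the complement of $S_\K$ is a Cartier divisor $\partial$ \cite[Thm.~4.1.5, Prop.~4.3.9]{MP}. The same formula then defines $\sV^\can(V)$, and $\sV^\sub(V)=\sV^\can(V)(-\partial)$. The Hodge line bundle is $\omega=\det\Fil^1=\sV^\can(\kappa)$, where $\kappa$ is the character $\det\Lambda^1$ of $L$. Hence
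\begin{equation}\label{twist}
\sV^\sub(V\otimes\kappa^n)=\sV^\sub(V)\otimes\omega^n.
\end{equation}
The minimal compactification \cite[\S 5.2]{MP} provides the following.
\begin{itemize}
\item[(F4)] \emph{There are a projective $k$-scheme $S_\K^{\min}$ containing $S_\K$ as an open subscheme, a proper morphism $\pi:S_\K^\Sigma\to S_\K^{\min}$ which is the identity over $S_\K$, and an ample line bundle $\mathcal O(1)$ on $S_\K^{\min}$ such that $\pi^*\mathcal O(1)\cong\omega^a$ for some $a\geq1$.}
\end{itemize}

\subsection{Hecke operators}\label{hecke}
Let $\cH$ be the restricted tensor product of the spherical Hecke algebras at the primes $v\neq p$ where $\K$ is hyperspecial. It is commutative. It acts on the $\K^p$-invariants of any $k[\Gamma]$-module by
\[ T_hf=\sum_ih_if,\qquad \K^ph\K^p=\bigsqcup_ih_i\K^p. \]
(The other convention, which replaces $h$ by $h^{-1}$ throughout, gives an equivalent theorem.) For an $\cH$-module $N$ over $k$ and a homomorphism $\chi:\cH\to k$, we write $N[\chi]$ for the $\chi$-eigenspace, and $\Eig(N)$ for the set of $\chi$ with $N[\chi]\neq0$. The set $\Eig$ of a direct sum is the union of those of the summands.

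The definition applies to $H^0(S_\K,\sV(V))=H^0(S,\sV(V))^{\K^p}$, where $(gf)(y)=f(yg)$ and the fibers at $y$ and $yg$ are identified by $c_g$. The Hecke operators on $S_\K^\Sigma$ extend these operators by construction \cite[\S 8.1]{GK}. So restriction to the interior gives $\cH$-linear injections
\begin{equation}\label{incl}
H^0(S_\K^\Sigma,\sV^\sub(V))\subset H^0(S_\K^\Sigma,\sV^\can(V))\subset H^0(S_\K,\sV(V)).
\end{equation}

The definition also applies to functions $\phi$ from $\Gamma/\K^p$ to a $k$-vector space, and to algebraic modular forms. There it reads $(T_h\phi)(g)=\sum_i\phi(gh_i)$. We shall often use that this action commutes with left translation of the variable, and with applying a linear map to the values.

\section{The stabilizer of a basic point}

We fix a basic point of $S_\K(k)$ and a lift $x\in S(k)$. In this section we find the stabilizer of $x$ in $\Gamma$, and its action on Taylor coefficients at $x$.

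\subsection{The inner form}\label{groupI}
Let $I$ be the $\Q$-group of self-quasi-isogenies of $\cA_x$ which fix the \'etale and crystalline tensors. The next fact is needed already to state Theorem \ref{main}, since it makes $\cH$ act on \eqref{amf}. It is our only use of the assumption that $x$ is basic.
\begin{itemize}
\item[(F5)] \emph{The group $I$ is an inner form of $G$, and $\gamma\mapsto\eta_x^{-1}\gamma\eta_x$ identifies $I(\A_f^p)$ with $\Gamma$} (\cite[Thm.~3.3.2]{HP}, \cite[Cor.~7.2.16]{XZ}).
\end{itemize}
Accordingly we write $I(\A_f)=I(\Q_p)\times\Gamma$.

An element $u\in I(\Q_p)$ acts on $\D(\cA_x)[1/p]$ by $\D(u^{-1})$. The stabilizer $I(\Z_p)$ of $\D(\cA_x)$ is compact and open, and its congruence subgroups form a basis of neighborhoods of $1$. An element $u\in I(\Z_p)$ induces an automorphism $\bar u$ of $\D(\cA_x)/p=H^1_\dR(\cA_x/k)$, which preserves $\Fil^1$. By definition, $u\in U_p$ if $\bar u$ is trivial on both $\Fil^1$ and $H^1_\dR/\Fil^1$. Thus $U_p$ is open and normal in $I(\Z_p)$. It is a \emph{pro-$p$ group}: if $u\in U_p$, then $(\bar u-1)^2=0$, so $\bar u^p=1$ and $u^{p^n}\equiv1\pmod{p^n}$ for all $n\geq 1$.

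We put
\[ \Delta=I(\Q)\cap I(\Z_p),\qquad \Delta_1=I(\Q)\cap U_p, \]
and view these as subgroups of $\Gamma$. The quotient $Q=\Delta/\Delta_1\subset I(p)$ is a finite group.

\subsection{The stabilizer and its local action}

\begin{lemma}\label{stab}
The stabilizer of $x$ in $\Gamma$ is $\Delta$. An element $\gamma\in\Delta$ acts on the fiber of the equivariant bundle $H^1_\dR$ at $x$ by $\bar\gamma$.
\end{lemma}

\begin{proof}
Suppose that $xg=x$. Then $\gamma=c_g^{-1}$ is a prime-to-$p$ self-quasi-isogeny of $\cA_x$ fixing all the tensors, so $\gamma\in\Delta$. By \eqref{level} its image in $\Gamma$ is $g$. The action of $g$ on the fiber is $c_g^*=\bar\gamma$.

Conversely, let $\gamma\in\Delta$ have image $g\in\Gamma$. It is a prime-to-$p$ quasi-isogeny because it lies in $I(\Z_p)$. Since $g$ is a symplectic similitude, the product of $\gamma$ and its Rosati adjoint is a scalar, so $\gamma$ preserves $\lambda_x$ up to $\Z_{(p)}^\times$. By \eqref{level}, the map $c_g\gamma:\cA_x\to\cA_{xg}$ carries $\eta_x$ to $\eta_{xg}$. It also respects the polarizations and the crystalline tensors. Applying (F2) at each finite level gives $xg=x$.
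\end{proof}

Therefore $\Delta$ acts on the local ring of $S$ at $x$, on its maximal ideal $\m$, and on the stalks $\sV(V)_x$. For $n\geq0$ we put
\[ J_n(V)=\m^n\sV(V)_x/\m^{n+1}\sV(V)_x. \]
In particular $J_0(V)$ is the fiber of $\sV(V)$ at $x$.

\begin{lemma}\label{local}
{\rm (1)} There is a homomorphism $\rho:\Delta\to L(k)$ with kernel $\Delta_1$ such that, for every $V$, the $\Delta$-module $J_0(V)$ is isomorphic to $V$ with the action through $\rho$.

{\rm (2)} The group $\Delta_1$ acts trivially on $J_n(V)$ for every $V$ and $n$.
\end{lemma}

\begin{proof}
(1) Choose a $k$-point $\delta$ of $\mathcal P$ over $x$, and let $\rho(\gamma)$ be the image of $\delta^{-1}\bar\gamma\delta\in P(k)$ in $L(k)$. This image is trivial exactly when $\bar\gamma$ is trivial on the graded space, that is, when $\gamma\in\Delta_1$. The isomorphism is $v\mapsto[\delta,v]$, since $[\bar\gamma\delta,v]=[\delta,\rho(\gamma)v]$.

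(2) Consider the Kodaira--Spencer map at $x$,
\[ (\m/\m^2)^*\to\Hom(\Fil^1,\,H^1_\dR(\cA_x/k)/\Fil^1). \]
It is $\Delta$-equivariant by the functoriality of the Gauss--Manin connection. It is injective for the Siegel moduli scheme \cite[III.9]{FC}, and hence for $S$ by (F1). As $\Delta_1$ acts trivially on the target, it acts trivially on $\m/\m^2$. Now $J_n(V)$ is a quotient of $(\m/\m^2)^{\otimes n}\otimes J_0(V)$, so (2) follows from (1).
\end{proof}

\section{Comparison of Hecke eigensystems}

We compare each space in Theorem \ref{main} with the $\cH$-module
\[ M=\Map(\Delta_1\backslash\Gamma/\K^p,\,k). \]

\subsection{Algebraic modular forms and a single orbit}

\begin{prop}\label{algebraic}
The set $\Delta_1\backslash\Gamma/\K^p$ is finite, and the systems appearing in \eqref{amf} are those in $\Eig(M)$.
\end{prop}

\begin{proof}
The set $Y=I(\Q)\backslash I(\A_f)/U$ is finite by the finiteness of class numbers \cite[Thm.~5.1]{Borel}. The group $I(p)$ acts on $N=\Map(Y,k)$ by right translation, and this commutes with $\cH$. By definition
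\[ M^\alg(I,V_\tau,U)[\chi]=\Hom_{I(p)}(V_\tau^*,N[\chi]). \]
A non-zero $k[I(p)]$-module has a simple submodule, so the systems appearing in \eqref{amf} are those in $\Eig(N)$.

The map $g\mapsto(1,g)$ identifies $\Delta_1\backslash\Gamma$ with one $\Gamma$-orbit in $I(\Q)\backslash I(\A_f)/U_p$. Hence $\Delta_1\backslash\Gamma/\K^p$ is a subset of $Y$, and extension by zero is an $\cH$-linear injection $M\to N$. This gives $\Eig(M)\subset\Eig(N)$.

Conversely, let $0\neq f\in N[\chi]$. Choose $t\in I(\Q_p)$ such that the function $\phi(g)=f(t,g)$ on $\Gamma/\K^p$ is non-zero. It is a $\chi$-eigenfunction. It is left invariant under $I(\Q)\cap tU_pt^{-1}$, because $f(t,\gamma g)=f(\gamma^{-1}t,g)$ for $\gamma\in I(\Q)$. Choose an open normal subgroup $U'$ of $U_p$ contained in $tU_pt^{-1}$, and put $\Delta'=I(\Q)\cap U'$. Then $\Delta_1/\Delta'\subset U_p/U'$ is a finite $p$-group. It acts by left translation on
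\[ \Map(\Delta'\backslash\Gamma/\K^p,\,k)[\chi], \]
which is non-zero as it contains $\phi$. Since $k$ has characteristic $p$, there is a non-zero fixed vector. Such a vector lies in $M[\chi]$.
\end{proof}

\subsection{Leading terms of eigenforms}

\begin{prop}\label{leading}
For every $V$ one has $\Eig(H^0(S_\K,\sV(V)))\subset\Eig(M)$.
\end{prop}

\begin{proof}
Let $f\neq0$ be a $\chi$-eigenform. Since $S\to S_\K$ is pro-\'etale, the order of vanishing of $gf$ at $x$ equals that of $f$ at the image of $xg$ in $S_\K$. As $S_\K$ is smooth, $f$ has finite order at every point of some connected component. By (F3), the number
\[ n=\min_{g\in\Gamma}\ord_x(gf) \]
is therefore finite. Taking the class of the germ of $gf$ at $x$ defines a non-zero function
\[ F:\Gamma/\K^p\to J_n(V),\qquad F(g)=[gf]. \]
It is a $\chi$-eigenfunction, because $\sum_iF(gh_i)=[gT_hf]=\chi(T_h)F(g)$. For $\gamma\in\Delta_1$, Lemma \ref{local}(2) gives $F(\gamma g)=\gamma F(g)=F(g)$. Composing $F$ with a linear form which does not kill all its values, we obtain a non-zero element of $M[\chi]$.
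\end{proof}

\subsection{Interpolation by cusp forms}

\begin{prop}\label{lifting}
Every $\chi\in\Eig(M)$ appears in $H^0(S_\K^\Sigma,\sV^\sub(\xi))$ for some $\xi\in X_+^*$.
\end{prop}

\begin{proof}
We view $Q=\Delta/\Delta_1$ as a finite subgroup of $L(k)$ through $\rho$. For a representation $V$ of $L$, consider the $\cH$-module
\[ M(V)=\{\Phi:\Gamma/\K^p\to V \mid \Phi(\gamma g)=\rho(\gamma)\Phi(g)\text{ for }\gamma\in\Delta\}. \]

First we find an irreducible $V$ with $M(V)[\chi]\neq0$. Let $0\neq\phi\in M[\chi]$. Since $L$ is affine, there is a regular function $e\in k[L]$ with $e(1)=1$ which vanishes at the other points of $Q$. Let $L$ act on $k[L]$ by left translation, and put
\[ \Phi(g)=\sum_{q\in Q}\phi(q^{-1}g)\,(q\cdot e)\ \in k[L]. \]
Then $\Phi\in M(k[L])[\chi]$. It is non-zero, because the value of $\Phi(g)$ at $1\in L$ is $\phi(g)$. The values of $\Phi$ generate a non-zero subrepresentation of $k[L]$. This is finite dimensional, as it lies in the subrepresentation generated by $e$. If $V$ is an irreducible quotient of it, the image of $\Phi$ is a non-zero element of $M(V)[\chi]$.

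Next let $g_1,\dots,g_r$ represent the finite set $\Delta\backslash\Gamma/\K^p$, and let $z_i\in S_\K(k)$ be the image of $xg_i$. The points $z_i$ are distinct by Lemma \ref{stab}. By (F4), the sheaf $\pi_*\sV^\sub(V)$ is coherent and restricts to $\sV(V)$ on $S_\K$. So it surjects onto the sum of the skyscraper sheaves $\sV(V)|_{z_i}$. Let $\mathscr F$ be the kernel. By Serre vanishing, we can choose a positive multiple $m$ of $|Q|$ with $H^1(S_\K^{\min},\mathscr F(m))=0$. The representation $V\otimes\kappa^{am}$ is irreducible, say equal to $V_\xi$. The projection formula and \eqref{twist} now show that the map
\begin{equation}\label{onto}
H^0(S_\K^\Sigma,\sV^\sub(\xi))\to\bigoplus_{i=1}^r\sV(\xi)|_{z_i}
\end{equation}
is surjective.

Finally, by Lemma \ref{local}(1), evaluation at $x$ gives an $\cH$-linear map
\[ \ev:H^0(S_\K^\Sigma,\sV^\sub(\xi))\to M(V_\xi),\qquad \ev(f)(g)=(gf)(x). \]
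An element of $M(V_\xi)$ is determined by its values at the $g_i$. Moreover $\ev(f)(g_i)$ is the image of $f(z_i)$ under an isomorphism $\sV(\xi)|_{z_i}\cong V_\xi$ which does not depend on $f$. Hence $\ev$ is surjective by \eqref{onto}. Since $\kappa^{am}$ is trivial on $Q$, we have $M(V_\xi)=M(V)$, so $\chi$ appears in the target of $\ev$. The source is finite dimensional and $\cH$ is commutative, so the source is the direct sum of its generalized eigenspaces. The one for $\chi$ is non-zero by surjectivity, and therefore contains an eigenvector.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $E$, $E^\can$ and $E^\sub$ for the sets of systems appearing in the three spaces \eqref{mf}. Proposition \ref{lifting}, the inclusions \eqref{incl} and Proposition \ref{leading} give
\[ \Eig(M)\subset E^\sub\subset E^\can\subset E\subset\Eig(M). \]
So these sets are equal. By Proposition \ref{algebraic}, they coincide with the set of systems appearing in \eqref{amf}. The last assertion holds because $E$ is defined without reference to $x$.
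\end{proof}

\end{document}
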